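\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\lk}{\operatorname{lk}}

\title{Small exotic Stein manifolds from the Whitehead link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akbulut and Yasui showed that exotic pairs of simply connected compact Stein $4$-manifolds occur with every Betti number $b_2\geq 1$. We give a short proof which uses no corks and no $1$-handles. We cable both components of the Whitehead link and blow down one or the other.
\end{abstract}

\maketitle

\section{Introduction}
A \textit{compact Stein $4$-manifold} is a regular sublevel set of an exhausting strictly plurisubharmonic function on a complex surface. Two smooth manifolds form an \textit{exotic pair} if they are homeomorphic and not diffeomorphic. The \textit{trace} of a framed link in $S^3$ is the simply connected $4$-manifold built by attaching $2$-handles to $B^4$ along the link.

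\vspace{.05in}

Akbulut~\cite{A} found an exotic pair of knot traces, only one of which is Stein. Akhmedov-Etnyre-Mark-Smith~\cite{AEMS} found exotic Stein manifolds with large $b_2$. Akbulut-Yasui~\cite{AY1} then reached every $b_2\geq 1$. They attached $2$-handles to corks, and distinguished the results by locating them in handle diagrams of blown up elliptic surfaces. The shortest later proofs that we know are those of Akbulut-Yasui~\cite{AY2} and, for $b_2=1$, of Yasui~\cite{Y}, where the adjunction inequality for Stein manifolds takes the place of the elliptic surfaces. These proofs still start from a cork, follow a $2$-handle through the cork twist, and find a Stein diagram with $1$-handles for each of the two manifolds. Traces related by cork twists have since been distinguished by knot Floer homology \cite{HMP}, \cite{HW} and by Khovanov homology \cite{RW}, \cite{Nah}; the short argument of \cite{Nah} treats the pair of \cite{A}. Nakamura~\cite{Nak} obtained an infinite exotic family of Stein knot traces, again with the help of elliptic surfaces.

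\vspace{.05in}

Here we do without the cork. Replace the components of the Whitehead link by their $(p,1)$- and $(q,1)$-cables. Both cables are unknots. Give them framing $+1$, blow down the second, and call the trace of the remaining framed knot $X(p,q)$. The symmetry of the Whitehead link shows that the boundary of $X(p,q)$ is unchanged when $p$ and $q$ are interchanged. The remaining knot is a cable of a Whitehead double of a torus knot, so it has a standard Legendrian front. One count of crossings and cusps then gives the Stein structure and the minimal genus, for both members of the pair at once. This proves the main theorem of \cite{AY1}.

\begin{theorem}[{\cite[Theorem 1.1]{AY1}}]\label{th:main}
Each integer $b\geq 1$ is the second Betti number of an exotic pair of simply connected compact Stein $4$-manifolds.
\end{theorem}

For a smooth $4$-manifold $X$, let $G(X)$ be the least genus of a surface in $X$ with self-intersection number $\pm 1$. (Surfaces in $4$-manifolds are closed, connected, oriented and smoothly embedded.) This number does not depend on the orientation of $X$. If the intersection form is $\langle 1\rangle$, it is the minimal genus of a generator of $H_2(X;\mathbf{Z})$. By \cite[Theorem 1.4]{AY1}, these genera can be arbitrarily far apart in an exotic Stein pair with $b_2=1$. In our examples both can be prescribed.

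\begin{theorem}\label{th:genus}
For $p,q\geq 3$, the manifolds $X(p,q)$ and $X(q,p)$ satisfy the following:\\
$(\textnormal{i})$ They are simply connected, compact and Stein, with intersection form $\langle 1\rangle$;\\
$(\textnormal{ii})$ They are homeomorphic;\\
$(\textnormal{iii})$ $G(X(p,q))=p$ and $G(X(q,p))=q$.
\end{theorem}

The other two theorems announced in \cite{AY1} take only a few more lines.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{AY1}}]\label{th:other}
$(1)$ Each cyclic group $\mathbf{Z}/n\mathbf{Z}$ $(n\geq 0)$ is the first homology group of the boundary of an exotic pair of simply connected compact Stein $4$-manifolds.\\
$(2)$ Some $3$-manifold bounds two simply connected compact Stein $4$-manifolds with the same integral homology, one with an even and one with an odd intersection form.
\end{theorem}

What we contribute is the choice of link and the resulting proof; the tools are all known. Getting two knots with a common surgery from a link of two unknots goes back to Lickorish~\cite{L}, and satellite examples were given by Brakes~\cite{Br}. Distinguishing smooth structures by the Stein adjunction inequality is the method of Akbulut-Matveyev~\cite{AM}. We apply it as in \cite{AY2} and \cite{Y}; see also Cochran-Ray~\cite{CR} for its use with Legendrian satellites.

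\section{Cables and Doubles}
This section collects the standard material that we need. General references are \cite{R} for links and \cite{GS} for surgery and Legendrian fronts. We write $U$ for the unknot.

\begin{definition}
Let $K\subset S^3$ be a knot, let $t\in\mathbf{Z}$ and let $p\geq 1$. The \textit{cable} $C_p(K,t)$ is obtained from $p$ parallel copies of $K$, taken with framing $t$, by inserting the positive braid $\sigma_1\cdots\sigma_{p-1}$. Equivalently, it is the curve $p\lambda+\mu$ on the boundary of a tubular neighborhood of $K$, where $\lambda$ is the $t$-framed longitude and $\mu$ is the meridian. The \textit{double} $D(K,t)$ is obtained from two oppositely oriented $t$-framed copies of $K$ by joining them in a clasp with two positive crossings. Neither construction depends on the orientation of $K$.
\end{definition}

A double bounds a plumbing of two annuli, which has genus one. If $K$ has a Seifert surface of genus $g$, then $p$ parallel copies of it joined by $p-1$ bands form a Seifert surface of genus $pg$ for $C_p(K,0)$. In particular $C_p(U,0)$ is an unknot.

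Throughout the paper, $M\cup B$ is a Hopf link, and
\[
A=D(M,0),\qquad A_p=C_p(A,0),\qquad B_q=C_q(B,0),
\]
each drawn in a thin neighborhood of its companion. All of these are unknots. The link $A\cup B$ is the Whitehead link, and $M\cup B_q$ is the $(2,2q)$-torus link. Both are \textit{symmetric}: an isotopy of $S^3$ interchanges the two components. For the Whitehead link this is classical \cite{R}. For the other, note that $M$ and $B_q$ are two free orbits of the circle action $(e^{iq\theta}z,e^{i\theta}w)$ on $S^3\subset\mathbf{C}^2$, where $M=\{z=0\}$ and $B=\{w=0\}$.

To \textit{blow down} a $+1$-framed unknot $O$ in a framed link, delete $O$ and give its complementary solid torus a left-handed full twist. The twist takes the framing $t$ of any knot $K$ in this solid torus to the framing $t-\lk(K,O)^2$ of its image. The oriented $3$-manifold given by surgery on the link does not change.

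For an oriented Legendrian link, $\tb$ is the writhe of the front minus the number of right cusps, and $2r$ is the number of downward cusps minus the number of upward cusps. Thus $\tb$ is the sum of its values on the components plus twice the sum of the pairwise linking numbers. A crossing is positive exactly when its two strands point in the same horizontal direction. The standard front of $U$ has $(\tb,r)=(-1,0)$. By a \textit{zig-zag} we mean the stabilization which adds $(-1,1)$ to $(\tb,r)$.

The next lemma is a case of the Legendrian satellite construction, and part (2) is due to Eliashberg (see \cite{Ng}).

\begin{lemma}\label{lem:front}
Let $K$ be a Legendrian knot with $(\tb,r)=(t,s)$.\\
$(1)$ $C_p(K,t)$ has a front with $(\tb,r)=(p^2t+p-1,\,ps)$.\\
$(2)$ $D(K,t)$ has a front with $(\tb,r)=(1,0)$.
\end{lemma}
\begin{proof}
Small vertical translates of the front of $K$ are $t$-framed parallel copies.

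(1) The union of $p$ copies has $(\tb,r)=(p^2t,ps)$. Let the top strand cross the others, as on the left of Figure~\ref{fig}. This adds $p-1$ positive crossings and no cusps.

(2) Two oppositely oriented copies have $\tb=t+t-2t=0$ and $r=0$. The clasp on the right of Figure~\ref{fig} adds two positive crossings, a downward right cusp and an upward left cusp.
\end{proof}

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[scale=.9,thick,>=stealth]
\draw[->] (0,1.2) -- (.4,1.2) to[out=0,in=180] (3.1,0) -- (3.6,0);
\draw[->] (0,.6) -- (.4,.6) to[out=0,in=180] (3.1,1.2) -- (3.6,1.2);
\draw[->] (0,0) -- (.4,0) to[out=0,in=180] (3.1,.6) -- (3.6,.6);
\begin{scope}[xshift=6cm]
\draw[->] (0,1.2) -- (1,1.2) to[out=0,in=180] (3,.6) to[out=180,in=0] (1,0) -- (0,0);
\draw[->] (4,0) -- (3,0) to[out=180,in=0] (1,.6) to[out=0,in=180] (3,1.2) -- (4,1.2);
\end{scope}
\end{tikzpicture}
\caption{Fronts of the braid $(p=3)$ and of the clasp}
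\label{fig}
\end{center}
\end{figure}

We quote three general results on $4$-manifolds. The proofs in \cite{AY2} and \cite{Y} rest on the same three, with Theorem~\ref{th:top} applied to contractible manifolds.

\begin{theorem}[Freedman~\cite{F}, Boyer~\cite{Bo}]\label{th:top}
Let $X$ and $X'$ be simply connected compact oriented smooth $4$-manifolds with isomorphic intersection forms, whose boundaries are integral homology spheres. Then any orientation-preserving diffeomorphism $\partial X\to\partial X'$ extends to a homeomorphism $X\to X'$.
\end{theorem}

\begin{theorem}[Eliashberg~\cite{E}, Gompf~\cite{G}]\label{th:stein}
Give each component $K$ of an oriented Legendrian link in $S^3$ the framing $\tb(K)-1$. Then the trace is a compact Stein $4$-manifold, and $c_1$ takes the value $r(K)$ on the homology class of the $2$-handle attached along $K$.
\end{theorem}

\begin{theorem}[Akbulut-Matveyev~\cite{AM}, Lisca-Mati\'c~\cite{LM}]\label{th:adj}
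If a non-zero class $x$ in the second homology of a compact Stein $4$-manifold is represented by a surface of genus $g$, then $x^2+\lvert\langle c_1,x\rangle\rvert\leq 2g-2$.
\end{theorem}

\section{Proofs}
\subsection{Cabling the Whitehead link}
The exotic pairs all come from the link $A_p\cup B_q$, whose linking number is zero.

\begin{definition}
Give both components of $A_p\cup B_q$ framing $+1$, and blow down $B_q$. Let $K(p,q)$ be the image of $A_p$; its framing is still $+1$. Let $X(p,q)$ be its trace. For $n\geq 0$, let $Z_n$ be the trace of the $n$-framed positive $(2,2n+3)$-torus knot. We write $X\natural kZ_n$ for the boundary sum of $X$ with $k\geq 0$ copies of $Z_n$.
\end{definition}

Of the summands $Z_n$, Theorem~\ref{th:main} needs only $Z_0$, the trace of the $0$-framed trefoil.

\begin{lemma}\label{lem:homeo}
$X(p,q)\natural kZ_n$ is homeomorphic to $X(q,p)\natural kZ_n$.
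\end{lemma}
\begin{proof}
The boundary of $X(p,q)$ is the $(+1,+1)$-surgery on $A_p\cup B_q$. An isotopy interchanging $A$ and $B$ preserves $0$-framings, so it carries $A_p\cup B_q$ to $B_p\cup A_q$. This gives an orientation-preserving diffeomorphism $\partial X(p,q)\to\partial X(q,p)$. Both traces have intersection form $\langle 1\rangle$, and their boundaries are homology spheres. By Theorem~\ref{th:top} the diffeomorphism extends to a homeomorphism $X(p,q)\to X(q,p)$. Extend it by the identity over the copies of $Z_n$.
\end{proof}

The smooth structures are told apart by the following computation.

\begin{theorem}\label{th:compute}
Let $p,q\geq 3$ and $k,n\geq 0$, with $n\neq 1$. Then $X(p,q)\natural kZ_n$ is a compact Stein $4$-manifold, and $G(X(p,q)\natural kZ_n)=p$.
\end{theorem}

For its proof we identify the knot $K(p,q)$.

\begin{proposition}\label{prop:knot}
Put $T=C_q(U,-1)$ and $J=D(T,-q^2)$.\\
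$(1)$ $K(p,q)=C_p(J,0)$. In particular, $K(p,q)$ has a Seifert surface of genus $p$.\\
$(2)$ For $p\geq 3$, the knot $K(p,q)$ has a front with $(\tb,r)=(2,2p-3)$.
\end{proposition}
\begin{proof}
(1) The solid torus complementary to $M$ is a tubular neighborhood of $B$. Blowing down $M$ therefore turns $B_q=C_q(B,0)$ into $C_q(U,-1)=T$. Since $M\cup B_q$ is symmetric, blowing down $B_q$ turns $M$ into $T$ as well.

We follow a neighborhood of $M$ through this second blow down. As $\lk(M,B_q)=\pm q$, the $0$-framing of $M$ goes to the $-q^2$-framing of $T$. Hence $A=D(M,0)$ goes to $J$. As $\lk(A,B_q)=0$, the $0$-framing of $A$ goes to the $0$-framing of $J$. Hence $A_p$ goes to $C_p(J,0)$. The double $J$ has a Seifert surface of genus one, so this cable has one of genus $p$.

(2) Start from the standard front of $U$ and use Lemma~\ref{lem:front} three times.
\begin{itemize}
\item Cabling gives a front of $T$ with $\tb=-q^2+q-1$. After $q-1$ zig-zags it has $\tb=-q^2$.
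\item Doubling this gives a front of $J$ with $(\tb,r)=(1,0)$. After one zig-zag it has $(\tb,r)=(0,1)$.
\item Cabling this gives a front of $C_p(J,0)$ with $(\tb,r)=(p-1,p)$. After $p-3$ zig-zags it has $(\tb,r)=(2,2p-3)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compute}]
The usual front of the $(2,2n+3)$-torus knot, with $2n+3$ positive crossings and two right cusps, has $(\tb,r)=(2n+1,0)$. After $n$ zig-zags it has $(\tb,r)=(n+1,n)$. Place $k$ such fronts beside the front of Proposition~\ref{prop:knot}.(2). With the framings $\tb-1$, the trace of this split link is $X(p,q)\natural kZ_n$, which is thus Stein by Theorem~\ref{th:stein}.

Let $\alpha,\beta_1,\dots,\beta_k$ be the classes of the $2$-handles. They form an orthogonal basis of the second homology group, and
\[
\alpha^2=1,\qquad \langle c_1,\alpha\rangle=2p-3,\qquad \beta_i^2=\langle c_1,\beta_i\rangle=n.
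\]
Suppose that a surface of genus $g$ represents $x=a\alpha+\sum a_i\beta_i$, and that $x^2=a^2+n\sum a_i^2$ equals $\pm1$. Since $n=0$ or $n\geq 2$, we get $a=\pm 1$ and $na_i=0$ for all $i$. Hence $x^2=1$ and $\lvert\langle c_1,x\rangle\rvert=2p-3$. Theorem~\ref{th:adj} now reads
\[
1+(2p-3)\leq 2g-2,
\]
that is, $g\geq p$. The Seifert surface of Proposition~\ref{prop:knot}.(1), capped by the core of the $2$-handle, represents $\alpha$ and has genus $p$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{th:main}, \ref{th:genus} and \ref{th:other}.$(1)$]
Theorem~\ref{th:genus} is the case $k=0$ of Lemma~\ref{lem:homeo} and Theorem~\ref{th:compute}. By the same two results,
\[
X(3,4)\natural kZ_n\quad\text{and}\quad X(4,3)\natural kZ_n\qquad (n\neq 1)
\]
are homeomorphic simply connected compact Stein $4$-manifolds with $G=3$ and $G=4$, respectively. So they are not diffeomorphic. Their intersection form is $\langle 1\rangle\oplus k\langle n\rangle$. Hence $b_2=k+1$, and the first homology group of the boundary is $(\mathbf{Z}/n\mathbf{Z})^k$. For Theorem~\ref{th:main} take $k=b-1$ and $n=0$. For Theorem~\ref{th:other}.(1) take $k=1$, or $k=0$ if the given cyclic group is trivial.
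\end{proof}

\begin{remark}
Theorem~\ref{th:other}.(1), like its statement in \cite{AY1}, puts no condition on $b_2$. For $n\neq 1$ our examples have $b_2=2$, while those of \cite{AY1} and \cite{Y} have $b_2=1$.
\end{remark}

\subsection{Cabling the Hopf link}
For the pair with different intersection forms, we blow down in two ways a link whose linking number is not zero. The proofs above do not depend on this subsection.

\begin{definition}
Let $N$ be a small meridian of $M$, and give $M\cup B_3\cup N$ the framings $+1,+1,-2$. Let $P_1$ be the trace of the link left after blowing down $B_3$, and let $P_2$ be the trace of the link left after blowing down $M$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:other}.$(2)$]
The manifolds $P_1$ and $P_2$ have diffeomorphic boundaries by construction. They have the same homology, since each is the trace of a two-component link. As in the proof of Proposition~\ref{prop:knot}.(1), the first component of either link is $C_3(U,-1)$, with framing $1-9=-8$. Lemma~\ref{lem:front}.(1) gives it a front with $\tb=-7$, made from three copies of the standard front of $U$.

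For $P_1$, the second component is a $-2$-framed meridian of the first. We draw it as a small Legendrian meridian with $\tb=-1$. For $P_2$, observe that in the complement of $M$ the circle $N$ is a fourth $0$-framed parallel copy of $B$, beside the three which make up $B_3$. Blowing down $M$ turns it into a fourth $-1$-framed parallel copy of $U$, and changes its own framing to $-3$. We draw it as a fourth copy of the standard front with one zig-zag, so that $\tb=-2$.

By Theorem~\ref{th:stein}, both $P_1$ and $P_2$ are Stein. Their intersection forms are
\[
\begin{pmatrix}-8&1\\1&-2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-8&-3\\-3&-3\end{pmatrix}.
\]
The first is even and the second is odd.
\end{proof}

\end{document}
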